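# Hidden solitons in one-dimensional gravitational random waves are driven by a Gaussian force of leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a coherent packet immersed in a much larger incoherent structure, for the one-dimensional Schrödinger-Poisson equation. Garnier, Baudin, Fusaro and Picozzi argued from a moment closure that such a "hidden" soliton obeys a deterministic equation with a parabolic trap. We derive the limit dynamics rigorously, for individual realizations of the wave, and find that this equation misses a term of leading order. Let $\varepsilon$ be the ratio of the soliton radius to the size of the structure. The shape of the packet follows the trapped equation with an error $O(\sqrt{\varepsilon\log(1/\varepsilon)})$. Its center is driven by a Gaussian force that survives as $\varepsilon\to0$, and whose law is given by the linearized Vlasov-Poisson equation. The theorem holds on every bounded time interval, for solitons on arbitrary orbits and for nonstationary structures with algebraic spectral tails. For a thermal background, the drag and the diffusion are explicit and satisfy the Einstein relation.

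---

Coherent structures that coexist with random waves are a recurrent feature of nonintegrable wave systems. For gravitational interactions the basic model is the Schrödinger-Poisson equation (SPE), which is used for fuzzy dark matter and for highly nonlocal optical media. Garnier, Baudin, Fusaro and Picozzi [1,2] identified a regime in which a soliton is hidden in an incoherent structure (IS). The soliton is no higher than the surrounding speckle, yet it appears as a bright spot in phase-space. Their theory replaces the potential by its ensemble average, and a multi-scale expansion then gives an effective SPE in which the IS acts as a parabolic trap. This derivation is formal, and its quantitative tests in [1] are one-dimensional.

Fluctuations of the potential have been studied in other regimes. Wave interference makes the core of a dark matter halo wander [3,4], and the diffusion of test masses has been computed from a field assumed to be Gaussian [5,6]. On the mathematical side, the Vlasov limit is known for mixed states, whose potential is averaged by construction [7,8]. For a single wave function in one dimension, limits are known to be weak Vlasov solutions [9]. Nonlinear packets have been treated without a random background [10,11]. To our knowledge, none of these works controls a soliton inside a self-consistent random wave.

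This Letter gives such a control in one dimension, without any closure assumption. The averaged potential predicts the shape of a hidden soliton correctly, but not its position. The proofs are in the Supplementary Material.

*Schrödinger-Poisson equation.–* We use units in which the Jeans length is of order one, and a periodic box of length $2\pi/\varepsilon$:

$$i\partial_t\psi=-\tfrac12\partial_y^2\psi+V\psi,\qquad \partial_y^2V=|\psi|^2-\overline{|\psi|^2}. \tag{1}$$

The bar is the spatial mean. The variables of the IS are $x=\varepsilon y\in\mathbb T=\mathbb R/2\pi\mathbb Z$ and $v=\varepsilon k$, where $k$ is the wavenumber. With $h=\varepsilon^2$ and $\Psi(t,x)=\psi(t,x/\varepsilon)$,

$$ih\partial_t\Psi=-\tfrac{h^2}{2}\partial_x^2\Psi+(G*|\Psi|^2)\Psi,\qquad G(x)=-\sum_{l\ne0}\frac{e^{ilx}}{2\pi l^2}. \tag{2}$$

*Hidden soliton regime.–* The IS is specified by a smooth phase-space density $f_0(x,v)>0$. Write $\langle v\rangle=(1+v^2)^{1/2}$. We assume that, for some integer $s\ge1$ and some $c>0$,

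$$\sqrt{f_0}-c\langle v\rangle^{-s}\ \text{ and all its derivatives are }\ O(\langle v\rangle^{-s-1}). \tag{3}$$

The case $s=1$ is a Rayleigh-Jeans tail. The tail may have any integer order $s$ and any positive amplitude.

A packet with profile $b$ and parameters $\omega=(Q,P,\theta)$ is

$$\mathcal T_\omega b(x)=e^{i\theta}\sum_{j\in\mathbb Z}b\Big(\frac{x+2\pi j-Q}{\varepsilon}\Big)e^{iP(x+2\pi j-Q)/h}.$$

The initial condition is

$$\Psi(0)=\phi_0+\mathcal T_{(q_0,p_0,0)}a_0,\qquad \phi_0=\sqrt{2\pi h}\;\mathrm{Op}(\sqrt{f_0})\,\xi. \tag{4}$$

Here $\xi$ is a complex white noise, $\mathrm{Op}$ is the Weyl quantization, and $a_0\neq0$ is a Schwartz function of mass $m=\int|a_0|^2dy$. This is the scaling of [1]. In the variable $y$, the speckle size, soliton radius and IS size are of order $\varepsilon$, $1$ and $1/\varepsilon$, and the two components have comparable amplitudes.

Let $f$ solve the Vlasov-Poisson equation

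$$\partial_tf+v\partial_xf-\Phi'\partial_vf=0,\qquad \Phi=G*\rho,\qquad \rho=\textstyle\int f\,dv, \tag{5}$$

with datum $f_0$. Let $(q,p)(t)$ be its characteristic issued from $(q_0,p_0)$. We denote by $U(t,t')$ the linear Schrödinger propagator in the potential $\Phi$, and by $\mu_t$ the Gaussian law of $U(t,0)\phi_0$.

*Stochastic effective equation.–* The profile $a(t,y)$ is defined by $a(0)=a_0$ and

$$i\partial_ta=-\tfrac12\partial_y^2a+\big(\tfrac12|y|*|a|^2\big)a+\tfrac12\kappa(t)y^2a,\qquad \kappa(t)=\rho(t,q(t))-\bar\rho. \tag{6}$$

For a soliton at the center of a symmetric IS this is Eq. (6) of [1], apart from the term $\bar\rho$ due to the periodic box.

The additional force comes from the linearized equation

$$\partial_tg+v\partial_xg-\Phi'\partial_vg=\big[E+mG'(x-q(t))\big]\partial_vf,\qquad E=G'*\textstyle\int g\,dv,\qquad g(0)=\sqrt{2\pi}\,f_0\,\zeta, \tag{7}$$

where $\zeta$ is a real white noise on phase-space. Its integral form is Eq. (S17) below. The process $\eta(t)=E(t,q(t))$ is Gaussian, and we set

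$$\dot y_c=k_c,\qquad \dot k_c=-\kappa(t)y_c-\eta(t),\qquad y_c(0)=k_c(0)=0. \tag{8}$$

Finally, fix a Schwartz window $\chi\ne0$. The spectrogram of $\psi$ is the square of

$$\mathcal H\psi(y,k)=\Big|\int_{\mathbb R}\psi(y+y')\chi(y')e^{-iky'}dy'\Big|.$$

**Theorem.** *Assume (3)-(4) and fix $T>0$. For small $\varepsilon$ there is a random path $\omega(t)=(Q,P,\theta)(t)$, defined on an extension of the probability space, with the following properties. Write $\Psi=A+\phi$ with $A=\mathcal T_{\omega(t)}a(t)$.*

*(i) There is an event $\Omega$ of probability at least $1-C\varepsilon$ such that, for all $t\le T$ and all measurable $F\ge0$,*

$$\mathbb E\big[1_\Omega F(\phi(t))\big]\le\varepsilon^{-C}\int F\,d\mu_t. \tag{9}$$

*(ii) For each $t\le T$, with probability at least $1-C\varepsilon$,*

$$\sup_{|y|\le\pi/\varepsilon,\ k\in\mathbb R}\Big|\mathcal H\psi(t)\Big(\frac Q\varepsilon+y,\frac P\varepsilon+k\Big)-\mathcal Ha(t)(y,k)\Big|\le C\sqrt{\varepsilon\log(1/\varepsilon)}. \tag{10}$$

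*With the same probability, the initial packet, propagated linearly in the exact potential $V$, stays within the same distance of $A$ in $L^2(dy)$ on all of $[0,T]$.*

*(iii) As $\varepsilon\to0$, $\varepsilon^{-1}(Q-q,P-p)$ converges in law in $C([0,T])$ to $(y_c,k_c)$.*

Part (i) is a rigorous form of the Gaussian statistics invoked in [1]. Parts (ii) and (iii) show that, in the frame of the orbit $(q,p)$, the soliton converges to $e^{ik_cy}a(t,y-y_c)$ up to a phase. By direct substitution, as in the harmonic potential theorem [12], this function solves, up to a time-dependent phase,

$$\boxed{\,i\partial_t\tilde A=-\tfrac12\partial_y^2\tilde A+\big(\tfrac12|y|*|\tilde A|^2\big)\tilde A+\big[\tfrac12\kappa(t)y^2+\eta(t)\,y\big]\tilde A\,} \tag{11}$$

This is the corrected effective SPE. No small parameter multiplies $\eta$.

*Random motion of the center of mass.–* The process $\eta$ is mean-square continuous, so as $t\to0$,

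$$\mathrm{Var}\,k_c\simeq\sigma_0^2t^2,\qquad \mathrm{Var}\,y_c\simeq\tfrac14\sigma_0^2t^4,\qquad \sigma_0^2=2\pi\iint G'(q_0-x)^2f_0^2\,dx\,dv>0. \tag{12}$$

At any small fixed time, two independent realizations therefore give bright spots of the same shape, separated by a random amount that does not shrink with $\varepsilon$. Consequently **no deterministic equation approximates the spectrogram of a single realization.** This applies to the effective SPE of [1] and to the coupled system from which it is derived.

If $f_0(-x,-v)=f_0(x,v)$ and $q_0=p_0=0$, then $\mathbb E\eta=0$ by parity. The phase-space ellipse of [1] then describes the mean motion of the center of mass. Since $a_0$ is arbitrary, the theorem includes binary solitons. Their relative motion is contained in $a$ and is unaffected by $\eta$.

*Drag and diffusion in a thermal background.–* In general $\mathbb E\eta$ is the attraction of the soliton by its own wake, and it is also of order one. Take the Rayleigh-Jeans state $f_0=\rho\sigma/[\pi(v^2+\sigma^2)]$, which is stable for $\sigma^2>\rho$. Then $\kappa=0$ and $p$ is constant. As $t\to\infty$, the limit process satisfies

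$$\frac{\mathrm{Var}\,k_c(t)}{2t}\to\mathcal D=2\pi f_0(p)^2\sum_{l\ge1}\frac{1}{l^3}\Big|1-\frac{\rho}{l^2(\sigma-ip)^2}\Big|^{-2},\qquad \mathbb E\eta(t)\to\frac{m\,p\,\mathcal D}{\rho\sigma}. \tag{13}$$

The background has temperature $\rho\sigma/\varepsilon$ and the soliton has velocity $p/\varepsilon$, so this is the Einstein relation. Such formulas are familiar from dressed test-particle theory [13]. Here they follow from the wave equation, with $\varepsilon\to0$ taken first.

*Discussion and perspectives.–* A heuristic count explains why one dimension is special. In dimension $D$ the IS contains $\varepsilon^{-2D}$ modes, so its force has relative fluctuations $\varepsilon^D$. These displace the soliton by $\varepsilon^{D-1}$ radii.

For $D=1$ the fluctuations of $V$ are of order $1/\varepsilon$, so the wave function cannot be expanded around its mean-field evolution. The proof follows its probability density instead. This idea comes from the relative entropy method [14,15] and from the quasi-invariance of Gaussian measures [16]. Here the estimates must be uniform in $\varepsilon$, and the reference measure is centered on a randomly moving soliton. The last step parallels the central limit theorem of Braun and Hepp for particles [17].

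The theorem does not describe the formation of hidden solitons or their lifetime beyond bounded times. It also does not cover the compactly supported spectra found in [2], because the proof needs an algebraic tail. Equation (12) could be tested by comparing spectrograms from shot to shot.

---

# Supplementary Material

## I. Semiclassical and Gaussian estimates

We write $\lesssim$ for bounds whose constants depend only on $T$ and the fixed data. The symbol $\|\cdot\|$ denotes the $L^2$ or operator norm, and $\|\cdot\|_\lambda$ the $L^\lambda$ norm in probability. Set

$$\lambda_0=2\log(1/\varepsilon),\qquad D=-ih\partial_x,\qquad J=\langle D\rangle^s,\qquad H=\tfrac12D^2+\Phi.$$

### Regularity

Equation (2) is globally well posed in $L^2$, since $G$ is bounded and mass is conserved. In (5) the force is bounded by the mass, so velocities change by $O(1)$ and $\rho$ stays bounded. By induction, $\Phi$ is smooth and the flow $z_{t,t'}=(x_{t,t'},v_{t,t'})$ has bounded derivatives of all positive orders. Similarly, the potential in (6) has second derivative $|a|^2+\kappa$ and gradient $O(\langle y\rangle)$. Commuting (6) with $y$ and $\partial_y$ shows by induction that $a$ stays bounded in the Schwartz class.

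### Weyl calculus

Let $b_j(v)$ be the Fourier coefficients in $x$ of a symbol $b$. Then

$$\mathrm{Op}(b)e^{inx}=\sum_jb_j(hn+hj/2)\,e^{i(n+j)x}.$$

Let $S^r$ be the class of symbols whose derivatives of all orders are $O(\langle v\rangle^r)$, uniformly in $h$. We use the following standard facts [18], each of which involves finitely many derivatives.

- For $b\in S^r$ and $b'\in S^{r'}$, the product $\mathrm{Op}(b)\mathrm{Op}(b')$ has symbol $bb'$ modulo $hS^{r+r'}$.
- With the same error, $\frac ih[\mathrm{Op}(b),\mathrm{Op}(b')]$ has symbol $\{b,b'\}=\partial_vb\,\partial_xb'-\partial_xb\,\partial_vb'$.
- Operators with symbol in $S^0$ are bounded. Elliptic operators are invertible within the calculus for small $h$.
- For $b\in S^{-2}$, the diagonal of the kernel of $2\pi h\,\mathrm{Op}(b)$ is $\int b\,dv+O(h)$, with all $x$-derivatives. This follows from Poisson summation.

Egorov's theorem holds in these classes:

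$$U(t,t')\,\mathrm{Op}(b)\,U(t',t)=\mathrm{Op}(b\circ z_{t',t}+hS^r). \tag{S1}$$

Indeed, the exact symbol solves the Wigner equation, which is skew-adjoint in $L^2(dx\,dv)$. Commuting it with derivatives and with the weights $\langle v\rangle^{-r}\langle v-v_0\rangle^{-1}$ gives Sobolev bounds uniform in $h$ and $v_0$. Hence $S^r$ is preserved. The Wigner and Liouville equations differ by a term in $h^2S^r$, which gives (S1).

Define $K(t)=U(t,0)\mathrm{Op}(\sqrt{f_0})U(0,t)$. The covariance of $\mu_t$ is $\Gamma=2\pi hK^2$, and we denote its diagonal by $\rho^h(t,x)$. The symbol $\beta$ of $K$ is $\sqrt f+hS^{-s}$. Therefore

$$\|JK\|+\|K^{-1}J^{-1}\|\lesssim1,\qquad \rho^h-\rho=O(h)\ \text{in every }C^n,\qquad \partial_v\beta\in S^{-s-1}. \tag{S2}$$

For the last property, note that $K-cJ^{-1}$ has initial symbol in $S^{-s-1}$ by (3). It solves the Heisenberg equation with the source $\frac{c}{ih}[\Phi,J^{-1}]$, whose symbol is in the same class. So (S1) applies to it.

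### Matrix bounds

For $l\ne0$ put

$$M_l=2\pi\varepsilon\langle hl\rangle^sKe^{-ilx}K,\qquad N_l=\frac{K^{-1}[e^{ilx},K]}{\varepsilon\, l\,\langle hl\rangle^{s-1}}.$$

Then, for any function $w$ and any sequence $(c_l)$,

$$\|KwK\|_{HS}\lesssim\frac{\|w\|}{\varepsilon},\qquad \Big\|\sum c_lM_l\Big\|_{HS}+\Big\|\sum c_lN_l\Big\|_{HS}\lesssim\Big(\sum|c_l|^2\Big)^{1/2},\qquad \|M_l\|+\|N_l\|\lesssim\varepsilon. \tag{S3}$$

For $KwK$ and $M_l$, we may replace $K$ by $J^{-1}$ by (S2). Different values of $l$ then occupy different diagonals of the Fourier matrix. The bounds follow from

$$\frac{\langle hl\rangle^s}{\langle hn\rangle^s\langle h(n-l)\rangle^s}\lesssim\frac1{\langle hn\rangle}+\frac1{\langle h(n-l)\rangle},\qquad \sum_n\langle hn\rangle^{-2}\lesssim\frac1h.$$

For $N_l$, replace $K^{-1}$ by $J$ and treat each $\beta_j$ separately. The commutator maps mode $n$ to mode $n+j+l$ with coefficient $\beta_j(v)-\beta_j(v+hl)$, where $v=hn+hj/2$. For every $R$,

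$$\langle v+hl\rangle^s\,|\beta_j(v)-\beta_j(v+hl)|\lesssim_R\langle j\rangle^{-R}\,\frac{h|l|\langle hl\rangle^{s-1}}{\langle v\rangle}.$$

If $h|l|\le1$ or $|v|>2h|l|$, this follows from $\partial_v\beta\in S^{-s-1}$. Otherwise the left side is at most $C\langle j\rangle^{-R}(|hl|^s\langle v\rangle^{-s}+1)$, which suffices. Summing the squares over $n$ and $l$, and then the norms over $j$, gives the Hilbert-Schmidt bound. The supremum over $n$ gives the operator bound.

### Gaussian moments

For $\lambda\ge2$, a Gaussian vector $Z$ in a Hilbert space satisfies $\|\,|Z|\,\|_\lambda\lesssim\sqrt\lambda\,(\mathbb E|Z|^2)^{1/2}$. The Hanson-Wright inequality [19] gives

$$\big\|\langle\xi,M\xi\rangle-\mathrm{Tr}M\big\|_\lambda\lesssim\sqrt\lambda\,\|M\|_{HS}+\lambda\|M\|. \tag{S4}$$

## II. Decomposition of the field

### Equations for the soliton parameters

Let $\rho_A(x)=\sum_j|a((x+2\pi j-Q)/\varepsilon)|^2$. It equals $|A|^2$ up to $O(\varepsilon^\infty)$ in every $C^n$. Define

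$$u=|\Psi|^2-\rho-\rho_A,\qquad W=G*u,\qquad \delta\Phi=G*(u+\rho_A).$$

The exact potential in (2) is $\Phi+\delta\Phi$. We choose $\omega(t)$ to solve

$$\dot Q=P,\qquad \dot P=-\Phi'(Q)-\frac{W(Q+\varepsilon)-W(Q)}{\varepsilon},\qquad h\dot\theta=\frac{P^2}2-\Phi(Q)-W(Q)-\varepsilon mG(0). \tag{S5}$$

The function $G*\rho_A$ translates with $Q$. So, given $\Psi$, $\dot P$ is a Lipschitz function of $Q$ alone and $\dot\theta$ does not depend on $\theta$. The system is therefore well posed and divergence free.

Substituting $A=\mathcal T_\omega a$ and using (6) gives the exact equation

$$ih\partial_t\phi=(H+\delta\Phi)\phi+h\,\mathcal T_\omega[ra],\qquad r=r_0+r_A+r_W, \tag{S6}$$

where

$$\begin{aligned}
r_0&=h^{-1}\big[\Phi(Q+\varepsilon y)-\Phi(Q)-\varepsilon y\Phi'(Q)\big]-\tfrac12\kappa y^2,\\
r_A&=\varepsilon^{-1}\int\big[G(\varepsilon(y-y'))-G(0)-\tfrac\varepsilon2|y-y'|\big]\,|a(y')|^2dy',\\
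r_W&=h^{-1}\big[W(Q+\varepsilon y)-W(Q)-y\,(W(Q+\varepsilon)-W(Q))\big].
\end{aligned}$$

### Estimates under the Gaussian law

Fix $t$ and fix $\omega$ in

$$\mathcal O_t=\{|Q-q(t)|+|P-p(t)|\le\varepsilon^{1/2},\ \theta\in\mathbb T\}.$$

In this subsection $\phi=\sqrt{2\pi h}K\xi$ has law $\mu_t$, $\Psi=A+\phi$, and $2\le\lambda\lesssim1/\varepsilon$. Then

$$u=(|\phi|^2-\mathbb E|\phi|^2)+2\mathrm{Re}(\bar A\phi)+O(h), \tag{S7}$$

where the last term is deterministic and $O(h)$ in every $C^n$.

**Density.** Apply (S3)-(S4) to the first term of (S7). The second term, tested against $w$, is Gaussian with standard deviation $\lesssim\varepsilon\|wA\|\lesssim\varepsilon\|w\|$. Thus

$$\Big\|\int wu\Big\|_\lambda\lesssim\varepsilon\sqrt\lambda\,\|w\|+\min\big(h\lambda\sup|w|,\ \varepsilon\lambda\|w\|\big). \tag{S8}$$

For $j\le s-1$, $D^j\phi(x)$ has variance $\lesssim h\sum_n\langle hn\rangle^{2j-2s}\lesssim1$, and $D^jA$ is bounded. Hence $\|D^ju(x)\|_\lambda\lesssim\lambda$ for these $j$.

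**Residual.** With $\|b\|_*=\|\langle y\rangle^2(1+\partial_y)(1+\varepsilon\partial_y)^sb\|$, we claim that

$$\big\|\,\|ra\|_*\big\|_\lambda\lesssim\sqrt{\varepsilon\lambda}. \tag{S9}$$

Taylor's formula shows that $r_0$ and its derivatives are $O(\varepsilon^{1/2}\langle y\rangle^3)$. Since $G(x)-G(0)-|x|/2=O(x^2)$ on $\mathbb R$, $r_A$ and its derivatives are $O(\varepsilon\langle y\rangle^2)$.

The last term satisfies $r_W''(y)=(u-\bar u)(Q+\varepsilon y)$ and $r_W(0)=r_W(1)=0$. Take for $w$ in (S8) the centered, periodized indicator of the interval between $Q$ and $Q+\varepsilon y$. This gives

$$\|r_W'(y)-r_W'(0)\|_\lambda\lesssim\sqrt{\varepsilon\lambda|y|}+\varepsilon\lambda.$$

As $\int_0^1r_W'=0$, we obtain $\|r_W(y)\|_\lambda+\|r_W'(y)\|_\lambda\lesssim\sqrt{\varepsilon\lambda}\,\langle y\rangle^2$.

A derivative of order $j\in[2,s+1]$ enters $\|\cdot\|_*$ with a factor at most $\varepsilon^{j-1}$. Moreover

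$$\|\varepsilon^{j-1}\partial_y^jr_W(y)\|_\lambda=\varepsilon\,\|D^{j-2}(u-\bar u)(Q+\varepsilon y)\|_\lambda\lesssim\varepsilon\lambda.$$

Since $a$ is Schwartz, Minkowski's inequality proves (S9).

**Blocks of Fourier modes.** Put $X_l=\varepsilon^{-1}\langle hl\rangle^s\int e^{-ilx}(u+\rho_A)\,dx$. For any set $I$ of at most $\lambda$ nonzero integers,

$$\Big\|\Big(\sum_{l\in I}|X_l|^2\Big)^{1/2}\Big\|_{2\lambda}\lesssim\sqrt\lambda. \tag{S10}$$

The quadratic part of $X_l$ is $\langle\xi,M_l\xi\rangle-\mathrm{Tr}M_l$. By (S3)-(S4), any combination of these terms with a unit coefficient vector has $L^{2\lambda}$ norm $\lesssim\sqrt\lambda+\lambda\varepsilon\sqrt{|I|}\lesssim\sqrt\lambda$. The Euclidean norm on $\mathbb C^I$ is at most twice the maximum of such combinations over a net of $5^{2|I|}$ unit vectors. Taking this maximum costs a factor $5^{|I|/\lambda}\le5$.

The cross term of $X_l$ has standard deviation $\lesssim\langle hl\rangle^s\|J^{-1}e^{ilx}A\|\lesssim\|JA\|\lesssim\varepsilon^{1/2}$. The deterministic terms are $O(1)$. These parts thus have $L^{2\lambda}$ norm $O(1)$ for each $l$, and contribute $O(\sqrt{|I|})$ to (S10).

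## III. Statistics of the IS: proof of Eq. (9)

### Initial parameters

Draw $\omega(0)$, independently of $\xi$, uniformly in a cube of side $h^5$ centered at $(q_0,p_0,0)$. Replace the packet in (4) by $\mathcal T_{\omega(0)}a_0$. This shifts the Gaussian initial law by a vector whose Cameron-Martin norm $\|\Gamma^{-1/2}\cdot\|$ is $O(h^3)$. The two laws therefore differ by $O(h^3)$ in total variation.

We couple the two initial data so that they coincide with probability $1-O(h^3)$, and include this event in $\Omega$. From now on we use the modified datum, for which $\phi(0)=\phi_0$.

### A finite-dimensional approximation

Let $\Pi(0)$ project on $N$ eigenvectors of $K(0)$ whose eigenvalues have the largest moduli, and let $\Pi(t)=U(t,0)\Pi(0)U(0,t)$. This projector commutes with $K(t)$. On its range we solve

$$ih\partial_t\Psi=H\Psi+\Pi\,\delta\Phi\,\Psi,\qquad \delta\Phi=G*(|\Psi|^2-\rho_N),\qquad \rho_N=\rho-\rho^h+(\Pi\Gamma)(x,x),$$

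with the projected initial datum. We couple it to (S5), with $u=|\Psi|^2-\rho_N-\rho_A$, and set $\phi=\Psi-\Pi A$.

In the interaction picture the equation for $\Psi$ is Hamiltonian on $\mathbb C^N$. The system (S5) is divergence free, and $(\Psi,\omega)\mapsto(\phi,\omega)$ is a shear. Hence **the flow of $(\phi,\omega)$ preserves Lebesgue measure.**

Let $\mu_t^N$ be the projection of $\mu_t$. Its density is $c_Ne^{-S}$, where $c_N$ does not depend on time and

$$S=\|\xi_t\|^2,\qquad \xi_t=(2\pi h)^{-1/2}K(t)^{-1}\phi.$$

Fix $\varepsilon$. Since $A$ is smooth and $K$ is elliptic, $(1-\Pi)A=O(N^{-\infty})$ in every $C^n$, while $\|K^{-1}\Pi\|$ grows polynomially in $N$. Compression by $\Pi$ does not increase the norms in (S3). So (S8)-(S10) hold under $\mu^N_t$ for all large $N$, with uniform constants.

### Rate of change of $S$

The truncated form of (S6) is

$$ih\partial_t\phi=H\phi+\Pi\,\delta\Phi\,\phi+h\Pi\mathcal T_\omega[ra]-\Pi\,\delta\Phi\,(1-\Pi)A.$$

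The term $H\phi$ does not change $S$, because $K$ is transported by $U$. Therefore

$$\dot S=\frac2h\mathrm{Im}\langle\xi_t,K^{-1}[\delta\Phi,K]\xi_t\rangle+\frac{2}{\sqrt{2\pi h}}\mathrm{Im}\langle\xi_t,K^{-1}\mathcal T_\omega[ra]\rangle+R_N. \tag{S11}$$

The remainder $R_N$ comes from $(1-\Pi)A$ and tends to zero in every $L^\lambda(\mu_t^N)$ as $N\to\infty$. The main estimate is

$$\|\dot S\|_{L^\lambda(\mu_t^N)}\lesssim\lambda\qquad\text{for }\omega\in\mathcal O_t,\quad \lambda_0\le\lambda\le1/\varepsilon,\quad N\text{ large}. \tag{S12}$$

**First term.** Let $Y_l=\langle\xi_t,N_l\xi_t\rangle$. Since $\Pi$ commutes with $K$, we have $\mathrm{Tr}(\Pi N_l\Pi)=0$. So $Y_l$ is centered, and the proof of (S10) applies to it. The first term of (S11) equals

$$-\frac1\pi\,\mathrm{Im}\sum_{l\ne0}\frac{X_lY_l}{l\langle hl\rangle}.$$

Split the positive and the negative integers into consecutive blocks of length $n=\lfloor\lambda\rfloor$. By Cauchy-Schwarz and (S10), the $L^\lambda$ norm of the sum is

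$$\lesssim\lambda+\sum_{j\ge1}\frac{\lambda}{jn\langle hjn\rangle}\lesssim\lambda+\log\frac1h\lesssim\lambda.$$

**Second term.** We have $D\mathcal T_\omega b=\mathcal T_\omega[(P-i\varepsilon\partial_y)b]$ and $\|\mathcal T_\omega b\|\lesssim\varepsilon^{1/2}\|\langle y\rangle b\|$. Also, $(1+\varepsilon\partial_y)^{-1}$ is uniformly bounded on polynomially weighted $L^2$ spaces. Together with (S2), this gives

$$\|K^{-1}\mathcal T_\omega b\|\lesssim\varepsilon^{1/2}\|\langle y\rangle(1+\varepsilon\partial_y)^sb\|.$$

The operator $\langle y\rangle(1+\partial_y)^{-1}\langle y\rangle^{-2}$ is Hilbert-Schmidt. Hence $b\mapsto\varepsilon^{-1/2}\langle\xi_t,K^{-1}\mathcal T_\omega b\rangle$ is a Gaussian vector $Z$ in the dual of $\|\cdot\|_*$, with $\mathbb E|Z|^2\lesssim1$.

The second term is thus bounded by $C\varepsilon^{-1/2}|Z|\,\|ra\|_*$. By Hölder's inequality and (S9), its $L^\lambda$ norm is $\lesssim\lambda$. This proves (S12).

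### Propagation in time

Let $\lambda_t=\lambda_0e^{C_1t}$, with $C_1$ to be chosen. Let $\tau$ be the first time at which $S(t)-S(0)=\lambda_t$ or $\omega$ reaches the boundary of $\mathcal O_t$. Set $\tau=T$ if neither happens.

The initial density of $(\phi,\omega)$ is at most $h^{-15}c_Ne^{-S(0)}$. For $t\le\tau$ we have $e^{-S(0)}\le e^{\lambda_t}e^{-S(t)}$. Volume preservation then gives, for $F\ge0$,

$$\mathbb E\big[1_{t\le\tau}F(\phi(t),\omega(t))\big]\le e^{16\lambda_t}\int_{\mathcal O_t}\int F\,d\mu_t^N\,d\omega. \tag{S13}$$

Take $F=|\dot S|^{\lambda_t}$. By (S12), $\|1_{t\le\tau}\dot S\|_{\lambda_t}\le C_*\lambda_t$ for small $\varepsilon$, with $C_*$ independent of $C_1$. It follows that

$$\mathbb E\big[1_{t\le\tau}(|\dot S|-eC_*\lambda_t)_+\big]\le eC_*\lambda_te^{-\lambda_t}\lesssim\varepsilon^2\lambda_0.$$

Choose $C_1=2eC_*$. By Markov's inequality, with probability $1-O(\varepsilon^2\lambda_0)$,

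$$S(\tau)-S(0)\le1+\int_0^\tau eC_*\lambda_t\,dt\le1+\lambda_\tau/2<\lambda_\tau.$$

Next, the difference quotient in (S5) has the form $\int wu$ with $w$ bounded. By (S8) and (S13), the integral of its modulus over $[0,\tau]$ has $L^{\lambda_0}$ norm $\lesssim\varepsilon\sqrt{\lambda_0}$. Markov's inequality and Gronwall's lemma give, with probability at least $1-\varepsilon^2$,

$$\sup_{t\le\tau}\big(|Q-q|+|P-p|\big)\le C\varepsilon\sqrt{\lambda_0}. \tag{S14}$$

On these two events neither stopping condition is met. So $\tau=T$ and (S14) hold on an event $\Omega_N$ of probability at least $1-\varepsilon$.

### Removal of the truncation

As $N\to\infty$, $\Pi\to1$ strongly and $\rho_N\to\rho$ in $L^1$, uniformly in time. The nonlinearity is locally Lipschitz in $L^2$. Hence the truncated $(\phi,\omega)$ converges almost surely to the exact one, uniformly on $[0,T]$.

Let $\vartheta$ be a weak-$*$ limit point of $1_{\Omega_N}$, and let $\Omega=\{\vartheta\ge1/2\}$. Then $\mathbb P(\Omega)\ge1-2\varepsilon$, and (S14) holds almost surely on $\Omega$ up to time $T$. Passing to the limit in (S13) for bounded continuous $F\ge0$ gives

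$$\mathbb E\big[1_\Omega F(\phi(t),\omega(t))\big]\le\varepsilon^{-C}\int_{\mathcal O_t}\int F\,d\mu_t\,d\omega.$$

This is an inequality between finite measures, so it extends to all Borel $F\ge0$. This proves (i). Since $\varepsilon^{-C/\lambda_0}$ is a constant, it also gives

$$\|1_\Omega F\|_{\lambda_0}\lesssim\sup_{\omega\in\mathcal O_t}\|F(\cdot,\omega)\|_{L^{\lambda_0}(\mu_t)}. \tag{S15}$$

## IV. Shape of the soliton: proof of Eq. (10)

The contribution of $A$ to the spectrogram amplitude is the translate of $\mathcal Ha$, up to $O(\varepsilon^\infty)$. It remains to bound $\mathcal H\phi$, with $\phi$ viewed as a function of $y$.

Under $\mu_t$, $\mathcal H\phi(y,k)$ is the modulus of a Gaussian variable. Its variance is

$$2\pi\|K\mathcal T_{(\varepsilon y,\varepsilon k,0)}\bar\chi\|^2\lesssim\varepsilon\langle\varepsilon k\rangle^{-2s}.$$

The gradient of $\mathcal H\phi$ is bounded by the same quantities with the windows $\chi'$ and $y\chi$. The embedding $W^{1,\lambda}\subset L^\infty$ on unit squares, whose constant is uniform for $\lambda\ge4$, gives

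$$\int\sup_{y,k}(\mathcal H\phi)^{\lambda}\,d\mu_t\le\varepsilon^{-2}\big(C\sqrt{\varepsilon\lambda}\big)^{\lambda}.$$

Take $\lambda=\lambda_0$. Then (S15) and Markov's inequality prove (10).

By (S6), $A$ solves the linear equation in the exact potential with source $-h\mathcal T_\omega[ra]$. Its $L^2(dy)$ distance to the propagated packet is therefore at most $C\int_0^T\|ra\|_*\,dt+O(h^3)$. Equations (S9) and (S15) complete the proof of (ii).

## V. Motion of the center: derivation of Eq. (8)

### The limit process

With $z=(x',v)$, define

$$\mathcal K_{t,t'}w(x)=\int G'(x-x_{t,t'}(z))\,w(x')\,\partial_vf(t',z)\,dz,\qquad E_0(t,x)=\sqrt{2\pi}\int G'(x-x_{t,0}(z))f_0(z)\,\zeta(dz). \tag{S16}$$

Equation (7) means

$$E(t)=E_0(t)+\int_0^t\mathcal K_{t,t'}\big[E(t')+mG'(\cdot-q(t'))\big]dt'. \tag{S17}$$

The flow preserves area and changes $v$ by $O(1)$. By Cauchy-Schwarz in $v$, the transported density of $w\,\partial_vf$ has $L^2$ norm $\lesssim\|\langle v\rangle w\,\partial_vf\|\lesssim\|w\|$. So $\mathcal K$ is bounded from $L^2$ to $H^1$.

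Thus (S17) has a unique solution, and $\eta(t)=E(t,q(t))$ is a well-defined Gaussian process. It is mean-square continuous by dominated convergence. Its variance at $t=0$ is $\sigma_0^2$, which gives (12).

### Fourier modes of the exact force

Let $E^\varepsilon=W'/\varepsilon$. Fix $t$ and $n\neq0$, and set $B(t')=U(t',t)e^{-inx}U(t,t')$. By (S1), $B$ has principal symbol $b=e^{-inx_{t,t'}}$, and each of its symbol seminorms is $O(|n|^C)$. The quantity $\mathrm{Tr}(B\Gamma)$ does not depend on $t'$, and

$$\frac{d}{dt'}\langle\Psi,B\Psi\rangle=\langle\Psi,\mathcal C\Psi\rangle,\qquad \mathcal C=\frac ih[\delta\Phi,B]=\sum_l\delta\Phi_l\,\mathcal C_l,\qquad \|\mathcal C_l\|\lesssim|l||n|^C. \tag{S18}$$

Errors below are measured in $L^2(\Omega)$, uniformly in time. By (S10) and (S15),

$$\|1_\Omega\,\delta\Phi_l\|_4\lesssim\frac{\varepsilon\sqrt{\lambda_0}}{l^2\langle hl\rangle^s},\qquad \sum_l|l|\,\|1_\Omega\,\delta\Phi_l\|_4\lesssim\varepsilon\lambda_0^{3/2}.$$

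We insert $\Psi=A+\phi$ in the right side of (S18) and obtain three contributions.

1. The terms containing $A$ are bounded by $\|\mathcal C\|\,\|A\|(2\|\phi\|+\|A\|)$. They are $O(\varepsilon^{3/2}\lambda_0^C|n|^C)$.
2. By (S4) and (S15), $\langle\phi,\mathcal C_l\phi\rangle-\mathrm{Tr}(\mathcal C_l\Gamma)$ has $L^4(\Omega)$ norm $\lesssim\varepsilon\lambda_0\|\mathcal C_l\|$. Hence $\langle\phi,\mathcal C\phi\rangle-\mathrm{Tr}(\mathcal C\Gamma)=O(\varepsilon^2\lambda_0^C|n|^C)$.
3. The Weyl calculus and an integration by parts give
$$\mathrm{Tr}(\mathcal C\Gamma)=\mathrm{Tr}\Big(\delta\Phi\,\frac ih[B,\Gamma]\Big)=\int b\,\delta\Phi'\,\partial_vf\,dz+O\big(h|n|^C\sup|\delta\Phi|\big).$$

Moreover, (S14) gives $\delta\Phi'/\varepsilon=E^\varepsilon+mG'(\cdot-q)+O(\varepsilon\sqrt{\lambda_0})$ in $L^1(\mathbb T)$.

Now integrate (S18) over $[0,t]$. At both endpoints the packet contributes $\varepsilon me^{-inq(t)}+O(\varepsilon^2\lambda_0|n|^C)$, and the leading terms cancel. The initial cross term is Gaussian of size $O(\varepsilon^{3/2})$. We obtain

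$$\frac1\varepsilon\int e^{-inx}u(t)\,dx=d_n(t)+\int_0^t\!\!\int b\,\big[E^\varepsilon+mG'(\cdot-q)\big]\partial_vf\,dz\,dt'+O(\varepsilon^{1/3}|n|^C), \tag{S19}$$

where $d_n(t)=\varepsilon^{-1}\big[\langle\phi_0,B(0)\phi_0\rangle-\mathrm{Tr}(B(0)\Gamma(0))\big]$.

### Summation over the modes

Let $E_0^\varepsilon=\varepsilon^{-1}G'*(|U(t,0)\phi_0|^2-\rho^h)$, whose Fourier coefficients are those of $G'$ multiplied by $d_n$. Let $E^{\rm lin}$ solve (S17) with $E_0$ replaced by $E_0^\varepsilon$.

The part of $G'$ with frequencies above $L$ has $L^2$ norm $O(L^{-1/2})$. By (S3)-(S4), the corresponding part of $E_0^\varepsilon$ is $O(L^{-1/2})$ in mean square at every point. By (S8) and (S15), that of $E^\varepsilon$ is $O(\lambda_0L^{-1/2})$ at every point, and also after averaging over $[Q,Q+\varepsilon]$. The terms containing $\mathcal K$ are bounded in $H^1$, so their high-frequency parts obey the same respective bounds.

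Combining this with (S19) for $|n|\le L$, we see that $E^\varepsilon$ solves the same equation as $E^{\rm lin}$, up to an error $O(L^C\varepsilon^{1/3}+\lambda_0L^{-1/2})$ in $L^2(\Omega\times\mathbb T)$. Take for $L$ a small power of $1/\varepsilon$. Gronwall's lemma gives $E^\varepsilon-E^{\rm lin}=O(\varepsilon^{\delta})$ in this norm, for some $\delta>0$.

Set $\eta^\varepsilon=\varepsilon^{-1}\int_Q^{Q+\varepsilon}E^\varepsilon dx$. Splitting again at a frequency $L$ and using (S14),

$$\big\|1_\Omega\big(\eta^\varepsilon(t)-E^{\rm lin}(t,q(t))\big)\big\|_2\lesssim\lambda_0L^{-1/2}+\varepsilon\lambda_0^2L^{3/2}+\varepsilon^\delta L^{1/2}.$$

This tends to zero for $L=\varepsilon^{-\delta'}$ with $\delta'$ small.

By (S5) and (S14), $\varepsilon^{-1}(Q-q,P-p)$ solves (8) on $\Omega$ with forcing $\eta^\varepsilon+O(\varepsilon\lambda_0)$ and with initial values $o(1)$. It is therefore uniformly close, in probability, to the solution of (8) forced by $E^{\rm lin}(t,q(t))$.

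### Gaussian limit

The forcing $E^{\rm lin}(t,q(t))$ is bounded in mean square, so these solutions are tight in $C([0,T])$. Truncating $E_0^\varepsilon$ at frequency $L$ changes the forcing by $O(L^{-1/2})$ in mean square, uniformly in $\varepsilon$. The same is true for $E_0$. It thus suffices to prove convergence of finite-dimensional distributions at fixed $L$.

Consider a real linear combination of values of $(y_c,k_c)$. Its mean is the same as for the limit process. Its centered part is a finite sum of integrals $\int c_n(t)d_n(t)\,dt$, with bounded deterministic $c_n$. It therefore equals

$$\varepsilon^{-1}\big[\langle\phi_0,B\phi_0\rangle-\mathrm{Tr}(B\Gamma(0))\big]=\sum_j\nu_j(|\xi_j|^2-1).$$

Here $B$ is self-adjoint with principal symbol $b=\sum_n\int c_n(t)e^{-inx_{t,0}}dt$, the $\nu_j$ are the eigenvalues of $2\pi\varepsilon KBK$, and the $\xi_j$ are independent standard complex Gaussians. We have

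$$\max_j|\nu_j|=O(\varepsilon),\qquad \sum_j\nu_j^2=(2\pi)^2h\,\mathrm{Tr}(K^2BK^2B)\to2\pi\int f_0^2b^2dz.$$

By Lyapunov's theorem the sum converges in law to $\sqrt{2\pi}\int bf_0\,\zeta(dz)$. This is the same functional evaluated on $E_0$, which proves (iii). ∎

## VI. Thermal background: derivation of Eq. (13)

Here $x_{t,t'}(z)=x'+v(t-t')$, and $\mathcal K_{t,t-\tau}$ multiplies the $l$-th Fourier mode by $\rho\tau e^{-|l|\sigma\tau}$. The resolvent kernel of (S17) is

$$R_l(\tau)=\sqrt\rho\,\sinh(\sqrt\rho\,\tau)\,e^{-|l|\sigma\tau}.$$

It decays exponentially when $\sigma^2>\rho$, and

$$1+\int_0^\infty R_l(\tau)e^{ilv\tau}d\tau=\frac1{\Delta_l(v)},\qquad \Delta_l(v)=1-\frac{\rho}{(|l|\sigma-ilv)^2}.$$

The Fourier coefficients of $G'$ are $-i/(2\pi l)$. Pairing $l$ with $-l$ gives

$$\mathbb E\eta(t)\to\frac m\pi\sum_{l\ge1}\frac1l\,\mathrm{Im}\frac1{\Delta_l(p)}=\frac{2m\rho\sigma p}{\pi(\sigma^2+p^2)^2}\sum_{l\ge1}\frac1{l^3|\Delta_l(p)|^2}.$$

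The white-noise isometry gives

$$\mathrm{Var}\,k_c(t)=\sum_{l\ne0}\frac1{l^2}\int f_0(v)^2\,\Big|\int_0^te^{il(p-v)t'}\Big(1+\int_0^{t'}R_l(\tau)e^{ilv\tau}d\tau\Big)dt'\Big|^2dv.$$

Replacing the inner bracket by $1/\Delta_l(v)$ changes the time integral by $O(1)$, uniformly in $l$ and $v$. Furthermore, $t^{-1}|\int_0^te^{il(p-v)t'}dt'|^2$ is an approximate identity of mass $2\pi/|l|$ centered at $v=p$. Hence

$$\frac{\mathrm{Var}\,k_c(t)}{t}\to4\pi f_0(p)^2\sum_{l\ge1}\frac{1}{l^{3}|\Delta_l(p)|^{2}}.$$

These two limits are Eq. (13).
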